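# Completeness of the Meshkov–Balakhnev List in the Bäcklund Class of the Drinfeld–Sokolov Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meshkov and Balakhnev found forty two-field third-order integrable systems and conjectured that their list is complete. We prove this for all systems in the Bäcklund class of the two Drinfeld–Sokolov systems that generate the list, with no restriction on the order of the transformation or on the nonlinearity. We also obtain sharp bounds for the orders of differential substitutions.

*Key words:* integrability; differential substitution; Bäcklund transformation; loop algebra

## 1 Introduction

We consider systems
$$U_t=U_3+F,\qquad V_t=aV_3+G, \tag{1.1}$$
where $U_j=\partial_x^jU$, $V_j=\partial_x^jV$, and $F,G$ depend on $U_j,V_j$ with $j\le2$. Two examples with Lax pairs are due to Drinfeld and Sokolov [1]:
$$u_t=u_3+vu_1,\qquad v_t=-\tfrac12v_3+uu_1-vv_1, \tag{1.2}$$
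$$u_t=u_3+vu_1,\qquad v_t=-\tfrac12v_3-vv_1+u_1. \tag{1.3}$$
The first was also found by Hirota and Satsuma [2].

Meshkov and Balakhnev [3] studied the canonical conservation laws of (1.1) for $a=-1/2$ by computer and obtained forty systems. We write $S_n$ for system (3.$n$) of [3], so that (1.2) is $S_1$ and (1.3) is $S_3$. They connected every $S_n$ with these two by differential substitutions and left completeness as a hypothesis. Their search for substitutions stopped at order four, and they conjectured that $S_1$ admits none of order above two [3, Remark 9].

We prove two results.

1. Substitutions into $S_1$ have order at most two, and substitutions into $S_3$ have order at most four (Theorem 1).
2. Every system (1.1) that has the canonical conservation laws and is related to $S_1$ or $S_3$ by a Bäcklund transformation is point equivalent to a listed system (Theorem 2).

We do not prove that every irreducible integrable system with $a=-1/2$ lies in this Bäcklund class. That part of the hypothesis is not treated here.

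The classification of [3] was continued in [4]. Mikhailov, Novikov and Wang [5] recently classified the polynomial homogeneous systems with positive weights, and found omissions in the earlier lists for other values of $a$. Their setting excludes the exponentials and radicals that occur in many $S_n$. For the KdV equation, substitutions were related to homogeneous spaces by Drinfeld and Sokolov [6] and by Igonin [7, 8]. We follow that idea. For systems, the method of [7] constructs substitutions but does not show that all have been found.

From [3] we use the definition of the canonical densities, the formulas for the $S_n$, and the substitutions listed in Section 4 there. These show that each $S_n$ with $n\ne4,25$ is obtained from $S_1$ or $S_3$. For $S_{26}$ one integrates the substitution into $S_4$ once. The two exceptions are invertibly related to each other, and $S_4$ violates the first canonical conservation law.

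All considerations are complex analytic and local near a generic point. Analytic continuations of a system are identified with it.

- A *covering* of a system adds finitely many variables $y$ with compatible autonomous equations for $y_x$ and $y_t$.
- *Substitutions* are autonomous and nondegenerate, that is, their two components satisfy no differential relation. The linearization then has a finite-dimensional cokernel, so a substitution is a covering.
- A *Bäcklund transformation* is a common covering of two systems on which $D_x\varphi=0$ implies $\varphi=\mathrm{const}$.
- *Equivalence* is generated by scalings of $x,t$, changes $U\to h_1(U)$, $V\to h_2(V)$, and twists. A *twist* is the point transformation $\exp(x\xi+t\eta)$, where $\xi,\eta$ are commuting symmetries of the form $h_1(U)\partial_U+h_2(V)\partial_V$. An example is $V\to V+\alpha x+\beta t$.

Section 2 constructs a loop algebra action on any covering. Section 3 bounds the orders of substitutions. Section 4 classifies the stabilizers of the action, and Section 5 identifies the corresponding systems.

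## 2 The loop algebra action

Let $\mathfrak g=\mathfrak{sp}_4((z^{-1}))$, with Chevalley generators
$$e_0=zE_{41},\quad e_1=E_{12}+E_{34},\quad e_2=E_{23},\qquad f_0=z^{-1}E_{14},\quad f_1=E_{21}+E_{43},\quad f_2=E_{32}$$
and simple roots $\alpha_0,\alpha_1,\alpha_2$. Put $\deg e_r=1$ and $\deg f_r=-1$. Let $\mathfrak b$ and $\mathfrak n$ consist of the series of degree $\le0$ and $<0$, and let $I$ be the span of the homogeneous elements of degree $\ge0$. We use the parabolic subalgebras
$$\mathfrak p_0=\langle I,f_1,f_2\rangle=\mathfrak{sp}_4[z],\quad R=\langle I,f_0,f_2\rangle,\quad K=\langle I,f_2\rangle,\quad \Sigma=\langle I,f_1\rangle .$$

Set $\Lambda=e_0+e_1+e_2$ and $\Omega=\operatorname{diag}(1,i,-1,-i)$. The elements
$$A_j=(\Omega+i^{1-j}\Omega^{-1})\Lambda^{-j},\qquad B_j=\Omega^2\Lambda^{-j},\qquad H_j=\Lambda^{-j}\quad(j\text{ odd for }H_j)$$
have degree $-j$ and form a topological basis of $\mathfrak g$. From $\Lambda\Omega=i\Omega\Lambda$ we get
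$$\begin{aligned}
&[H_l,A_j]=(i^{-l}-1)A_{j+l},\qquad [H_l,B_j]=-2B_{j+l},\\
&[A_j,B_l]=\gamma_{jl}A_{j+l},\qquad \gamma_{jl}=i^{1-j}\big((-1)^j-i^l\big),\\
&[B_j,B_l]=\big((-1)^j-(-1)^l\big)H_{j+l},\\
&[A_j,A_l]=2(i^{-j}-i^{-l})B_{j+l}+i\big(i^{j-l}-i^{l-j}+(-1)^j-(-1)^l\big)H_{j+l}.
\end{aligned}\tag{2.1}$$
Both coefficients in $[A_j,A_{j+1}]$ are nonzero, and
$$[A_{j-1},A_{j+1}]=4i^{1-j}B_{2j},\qquad [A_j,A_{j+1}]+[A_{j-1},A_{j+2}]=4i^{-j}(1+i)B_{2j+1}. \tag{2.2}$$
The affine algebra $\hat{\mathfrak g}$ adds the central term $j\operatorname{tr}(XY)\,\mathsf c$ to the bracket of elements of degrees $j$ and $-j$. Conjugation by $\Lambda^2$ exchanges $e_0$ and $e_2$, changes the sign of $A_j$, and fixes $B_j,H_j$. We call it the *mirror*.

Systems $S_3$ and $S_1$ are the Drinfeld–Sokolov systems for $\mathfrak p=\mathfrak p_0$ and $\mathfrak p=R$. Their Lax matrices are
$$\Lambda-\tfrac v3f_1+\tfrac u9E_{41},\qquad \Lambda+g_+f_0+g_-f_2,\qquad g_\pm=\tfrac16(\pm\sqrt2u-2v). \tag{2.3}$$
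With $z=\lambda^2$, the second linear problem reads
$$\psi_{xx}=g_+\psi+\lambda\phi,\qquad \phi_{xx}=g_-\phi+\lambda\psi. \tag{2.4}$$

We use the standard geometric model of these systems [9, 10, 11]. The open $\mathfrak b$-orbit $M$ in the flag variety of $\mathfrak p$ has coordinates $u_r,v_r,w_j$, with $j>0$ odd, in which
$$\Lambda=D_x,\qquad -2\Lambda^3=D_t,\qquad H_j=\partial/\partial w_j .$$
Here $w_j$ is the potential of the conserved density of scaling weight $j+1$. Up to factors and trivial terms, the densities of $w_1,w_3$ are $v,\ u-v^2/2$ for $S_3$ and $v,\ u^2-v^2$ for $S_1$.

If $\mathfrak k\subset\mathfrak p$ has finite codimension, the matrix (2.3) acts on the local homogeneous space of $\mathfrak p$ with stabilizer $\mathfrak k$. This defines a covering $S(\mathfrak k)$. With the $w_j$ adjoined, it is the homogeneous space of $\mathfrak g$ with the same stabilizer.

**Lemma 1.** *Let $E$ be a covering of $S_1$ or $S_3$, and let $E[w]$ be $E$ with all $w_j$ adjoined. The action on $M$ lifts to an action of $\hat{\mathfrak g}$ on $E[w]$ that commutes with*
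$$\xi=D_x-\Lambda,\qquad \eta=D_t+2\Lambda^3,\qquad \zeta_j=\partial/\partial w_j-H_j .$$
*The lift depends only on the $x$-part of the covering. Almost all $\zeta_j$ vanish. The brackets $[\xi,\zeta_1]$ and $[\eta,\zeta_3]$ are nonzero multiples of $\mathsf c$, and the other brackets of these fields vanish.*

*Proof.* Put $A(k)=\sum A_j(k/(1-i))^j$ and $B(k)=\sum B_j(k/2)^j$, and let $a_A=1$, $a_B=-1/2$. For $X=A,B$ we have on $M$
$$[D_x,X(k)]=-kX(k),\qquad [D_t,X(k)]=-a_Xk^3X(k). \tag{2.5}$$
If $y_x=\alpha$, the first relation applied to $y$ is a linear equation for $X(k)y$ with operator $k+D_x-\alpha_y$. It has a unique solution in Laurent series in $k^{-1}$, which defines the lift. In particular:

$(*)$ a series $Z(k)$ of vertical fields with $[D_x,Z]=-kZ$ is zero.

By $(*)$, the second relation in (2.5) and the brackets with $\partial/\partial w_j$ lift too. Induction with $(*)$ also shows that a vertical field killed by a power of $\operatorname{ad}D_x$ commutes with $A(k)$ and $B(k)$.

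For $X,Y\in\{A,B\}$, subtract from $[X(k),Y(l)]$ the $A$- and $B$-terms prescribed by (2.1). For a Laurent polynomial $\mu(k,l)$, let $Z(\mu)$ be the constant term of $\mu$ times this difference. Then
$$[D_x,Z(\mu)]=-Z(P\mu),\qquad [D_t,Z(\mu)]=-Z(Q\mu),\qquad P=k+l,\quad Q=a_Xk^3+a_Yl^3 .$$
Moreover, $Z(k^{-r}l^{-s})y=0$ when $r$ and $s$ are both large.

Let $X=A$ and $Y=B$. All $Z(\mu)$ are vertical. The ring $\mathbb C[k,l]$ is generated over $\mathbb C[P,Q]$ by $1,l,l^2$. So for large $N$, any given $\mu$ is a $\mathbb C[P,Q]$-combination of $l^s(kl)^{-N}$, $s=0,1,2$. Hence $Z(\mu)=0$.

Let $X=Y$. All $Z(P\mu)$ are vertical, and $klP\in\mathbb C[P,Q]$. Writing $P^{N+1}\mu=(klP)^N\,P\mu(kl)^{-N}$ gives $Z(P^{N+1}\mu)=0$ for large $N$. Lift $H_j$ as $\frac12[B_0,B_j]$. The last two relations of (2.1) then hold up to vertical fields killed by powers of $\operatorname{ad}D_x$, and these fields commute with all lifts. The brackets with $H_j$ follow from the Jacobi identity.

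Thus the lifts generate a central extension of $\mathfrak{sp}_4[z,z^{-1}]$. The affine algebra is its universal central extension [12], which gives the action. The fields $\xi,\eta,\zeta_j$ act on our extension as derivations with values in the centre, so they commute with its derived algebra. Their brackets follow from the commutativity of $D_x,D_t,\partial/\partial w_j$. Finally, $H_j$ is proportional to $[B_{(j-1)/2},B_{(j+1)/2}]$, which kills $y$ for large $j$. ∎

## 3 Orders of differential substitutions

For a function $\varphi$, let $\deg_A\varphi$ be the largest $j$ with $A_j\varphi\ne0$. Define $\deg_B\varphi$ likewise and put $\deg\varphi=(\deg_A\varphi,\deg_B\varphi)$. Pairs are compared componentwise. By (2.5), $D_x$ raises both degrees by one.

In the next two lemmas, the covering $E$ of Lemma 1 is also a covering of a system $S$ of the form (1.1).

**Lemma 2.** *We have $a=-1/2$. There are integers $(m,n)$, called the weights of $S$, with $\deg_AU=m>\deg_AV$ and $\deg_BV=n>\deg_BU$. Moreover:*

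*(a) A nonconstant function $\varphi$ on $S$ has order $\max(\deg_A\varphi-m,\deg_B\varphi-n)$. In particular, $\deg\varphi\le(m-1,n-1)$ is impossible.*

*(b) If $\deg\varphi\le(m,n-1)$, then $\varphi=\varphi(U)$. If $\deg\varphi\le(m-1,n)$, then $\varphi=\varphi(V)$.*

*(c) If $U_r$ is the highest derivative of $U$ in $G$, then $\deg_AV=m+r-3$. The symmetric formula holds for $\deg_BU$.*

*(d) The fields $A_j$, $j\ge m$, and $B_j$, $j\ge n$, project to a basis of the tangent space to the jet space of $S$.*

*Proof.* By $(*)$ for the covering $E\to S$, the series $X(k)(U,V)$ is nonzero. It solves the linearization of (1.1) with $D_x,D_t$ replaced by $D_x+k$, $D_t+a_Xk^3$. Its leading coefficient is therefore an eigenvector of $\operatorname{diag}(1,a)$ with eigenvalue $a_X$. This gives the first assertions. The leading terms of the other component of the equation give (c).

A function of order $r$ has degree at most $(m+r,n+r)$. Equality holds in the first place exactly when it contains $U_r$, and in the second exactly when it contains $V_r$. This proves (a), (b) and (d). ∎

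**Lemma 3.** *We have $0\le n\le2m+1$, and hence $m\ge0$. For odd $j>0$:*

- *$H_jU=0$ if $j\ge2n+1$ or $j\ge2m+3$;*
- *$H_jV=0$ if $j\ge2n+3$, or if $j\ge2m+1$ and $j>n$.*

*Proof.* The fields killing a function form a Lie algebra. If $n<0$, then $B_{-1}$ and $A_{m+1}$ kill $U$. Their bracket is a nonzero multiple of $A_m$, a contradiction.

If $n\ge2m+2$, then (2.2) expresses $B_n$ through the $A_j$ with $j\ge m$, which kill $V$. A central term occurs only for $n=0$. In that case $H_3\propto[B_1,B_2]$ kills $U,V$ and commutes with $D_x$, so it kills $D_tV$. Then $\mathsf c\propto[H_3,D_t]$ kills $V$. In all cases $B_nV=0$, a contradiction.

The statements on $H_j$ follow from $[B_r,B_{r+1}]$ and $[A_r,A_{r+1}]$ with $2r+1=j$. ∎

Applying Lemma 2(d) on $M$ gives $m+n=\dim(\mathfrak p\cap\mathfrak b)$, which is $4$ for $S_1$ and $6$ for $S_3$. Also, $m$ and $n$ do not exceed the scaling weights of $u$ and $v$. Therefore
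$$\begin{aligned}S_1:&\quad (m,n)=(2,2),\quad \deg u=(2,-1),\quad \deg v=(0,2);\\ S_3:&\quad (m,n)=(4,2),\quad \deg u=(4,-1),\quad \deg v=(2,2).\end{aligned}\tag{3.1}$$
The weights of the other $S_n$ are read off from their substitutions. They are $(5,2)$ for $S_4$ and $(7,0)$ for $S_{25}$. The rest appear in Section 5.

**Theorem 1.** *Let a system (1.1) be obtained by a substitution from a listed system with weights $(m',n')$. Then $a=-1/2$, and the substitution has order at most $\max(m',n')$. In particular, the maximal order is $2$ for $S_1$, $4$ for $S_3$ and $S_6$, and $5$ for $S_4$.*

*Proof.* The new system covers $S_1$ or $S_3$, after one potential is adjoined in the cases $S_4$ and $S_{25}$. By Lemma 2(a), the order equals $\max(m'-m,n'-n)$, and $m,n\ge0$ by Lemma 3. The four bounds are attained by $S_9$, which has weights $(0,0)$. ∎

## 4 Stabilizers

From now on, $S$ satisfies one of two assumptions:

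- **(A)** $S$ is obtained from $S_1$ or $S_3$ by a substitution. We then put $E=S$.
- **(B)** $S$ is related to $S_1$ or $S_3$ by a Bäcklund transformation $E$, and all its canonical conservation laws [3, (1.4)] hold.

The second condition in (B) does not depend on the integration constants in the fluxes, since changing them only reparametrizes the expansion variable.

**Lemma 4.** *After functions on $E$ are added to the $w_j$, the action of $\hat{\mathfrak g},D_x,D_t$ descends to the space $S[w]$ with coordinates $U_r,V_r,w_j$. If $j\ge3$ and $H_j$ kills $U$ and $V$, then $\zeta_j=0$ on $S[w]$. The same holds for $j=1$ when $\mathsf c=0$.*

*Proof.* Put $\chi_1=A(k)U$ and $\chi_2=B(k)V$. Let $\tau$ run over the coefficients of $\log(k^{-m}\chi_1)$ and $\log(k^{-n}\chi_2)$. By (2.1), each $\tau$ is a function on $E$ plus a constant multiple of some $w_j$. The multiple is nonzero for the odd coefficients. Under (A) the first claim is trivial, so assume (B).

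The series $k+D_x\log\chi_1$, $k^3+D_t\log\chi_1$ and $A(k)V/\chi_1$ satisfy the equations that define the canonical densities and fluxes [3, Section 2]. Their coefficients are functions on $S$, by induction: each density is expressed through earlier data, and its flux differs from a local flux by an element of $\ker D_x=\mathbb C$. The same holds for $\chi_2$. Since $(D_x+k)X(k)\tau=X(k)D_x\tau$, the functions of $U_r,V_r,\tau$ are preserved by $\hat{\mathfrak g}$.

Take a shortest linear relation among the $d\tau$ modulo $dU_r,dV_r$, with one coefficient equal to $1$. Its coefficients are killed by $D_x$ and all $\partial/\partial w_j$, so they are constants. Choose a maximal independent set of the $\tau$ as coordinates, and let $\sigma$ be one of the corresponding coordinate fields. Then $\sigma$ commutes with $D_x$ and multiplies $\chi_1,\chi_2$ by constant series. Hence
$$[\sigma,A_j]=\sum_{r\ge0}a_rA_{j+r},\qquad [\sigma,B_j]=\sum_{r\ge0}b_rB_{j+r}$$
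with constant coefficients.

Subtract a combination of the $\partial/\partial w_r$ from $\sigma$ so that $a_r=0$ for odd $r$. The bracket $[A_j,B_l]$ gives
$$a_r(\gamma_{j+r,l}-\gamma_{jl})+b_r\gamma_{j,l+r}=0 .$$
Thus $b_r=0$ if $r$ is odd or divisible by $4$. For $r\equiv2\pmod4$, the choices $(j,l)\equiv(0,0)$ and $(0,2)$ give $b_r=a_r=0$. For $r\equiv0$, the first relation in (2.2) gives $2a_r=b_r=0$. So the original $\sigma$ is a combination of the $\partial/\partial w_r$, and the rescaled odd coefficients of $\log\chi_1$ can be taken as the new $w_j$.

Under the hypothesis of the last claim, $\zeta_j$ kills $U,V$ and commutes with $D_x$ and $A(k)$. It therefore kills all the coordinates. ∎

Let $\mathfrak a$ be the span of $\xi,\eta,\zeta_j,\mathsf c$ on $S[w]$, and let $d$ be the dimension of its orbits. Let $\mathfrak k\subset\mathfrak g$ be the stabilizer of a generic point of $S[w]/\mathfrak a$. Lemmas 2(d) and 3 show that $\mathfrak b+\mathfrak a$ is transitive on $S[w]$. They also show that the elements of degree below $-N$ act freely for large $N$. Counting dimensions modulo these elements gives
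$$\mathfrak k+\mathfrak b=\mathfrak g,\qquad m+n+d+\operatorname{ind}\mathfrak k=6,\qquad\text{where } \operatorname{ind}\mathfrak k=6-\dim(\mathfrak k\cap\mathfrak b). \tag{4.1}$$

Up to conjugation, $\mathfrak k$ contains a subalgebra of finite codimension in $\mathfrak p$, because $E[w]\to M$ has finite-dimensional fibres. So $\mathfrak k$ is commensurable with $\mathfrak p_0$, and
$$\operatorname{ind}\mathfrak k=\dim\mathfrak p_0/(\mathfrak p_0\cap\mathfrak k)-\dim\mathfrak k/(\mathfrak p_0\cap\mathfrak k).$$

Call $\mathfrak k$ *defective* if $\mathfrak n+\mathbb CB_0$ is not transitive on $S[w]/\mathfrak a$. An invariant is then a function on $S$ of degree at most $(0,-1)$, which forces $m=0$.

We first solve a local problem. An *order* is a subalgebra of $\mathfrak{sp}_4((z))$ lying between $z^N\mathfrak{sp}_4[[z]]$ and $z^{-N}\mathfrak{sp}_4[[z]]$. Its index is defined relative to $\mathfrak{sp}_4[[z]]$ as above. We keep the names $\mathfrak p_0,R,K,\Sigma,I$ for the completions.

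The Levi factor of $R$ is $\mathfrak{so}_4=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$, and its nilradical is generated by the module $\mathbb C^4$. Let $\Delta\subset R$ be the preimage of the diagonal $\mathfrak{sl}_2$, and let $O=\mathfrak{so}_4+z\,\mathfrak{sp}_4[[z]]$. For $K$ and $\Sigma$, the symbol $\setminus h$ removes the centre of the Levi factor. The symbol $\setminus\alpha$ removes the Levi submodule with lowest root $\alpha$. Put $\beta=2\alpha_1+\alpha_2$.

**Lemma 5.** *Every order of index at most six is conjugate under $PSp_4((z))$ to one of the following.*

| Index | Orders |
|---|---|
| 0 | $\mathfrak p_0$ |
| 2 | $R$ |
| 3 | $K,\ \Sigma$ |
| 4 | $I,\ K\setminus h,\ K\setminus\alpha_0,\ \Sigma\setminus h,\ O$ |
| 5 | $K\setminus\{h,\alpha_0\},\ K\setminus\alpha_1,\ \Delta$, subalgebras of codimension 1 in $I$ |
| 6 | $K\setminus\{h,\alpha_1\},\ K\setminus\{\alpha_0,\alpha_1\},\ K\setminus\{\alpha_1,\beta\},\ \Sigma\setminus\alpha_0,\ R\setminus\mathbb C^4,\ \Delta\setminus\mathbb C$, subalgebras of codimension 2 in $I$ |

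*Proof.* By Stolin's theorem [13], every order lies in a parahoric subalgebra. Choose a minimal one. It is conjugate to $\mathfrak p_0,R,K,\Sigma$ or $I$, and we may assume that it is not $I$. The image $\mathfrak l$ of the order in the Levi factor lies in no proper parabolic subalgebra, so it is reductive and acts semisimply.

If the order does not contain the nilradical $\mathfrak u$, it meets $\mathfrak u$ inside an ideal $\mathfrak u'$ for which $\mathfrak u/\mathfrak u'$ is an irreducible $\mathfrak l$-quotient of $\mathfrak u/[\mathfrak u,\mathfrak u]$. In every case below, either $\mathfrak l$ is semisimple or this quotient is nontrivial. Hence $H^1(\mathfrak l,\mathfrak u/\mathfrak u')=0$, and the order is conjugate into $\mathfrak l\ltimes\mathfrak u'$. We then repeat the step with $\mathfrak u'$.

- For $\mathfrak p_0$, the image is $\mathfrak{sp}_4$, $\mathfrak{so}_4$, or the principal $\mathfrak{sl}_2$, which has codimension $7$. In the first two cases a removal costs at least $10$ and $3$.
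- For $R$, the image is $\mathfrak{so}_4$ or the diagonal. Under the diagonal, $\mathbb C^4=\mathbb C^3\oplus\mathbb C$.
- For $\Sigma$, the generators of $\mathfrak u$ form two triplets with opposite $h$-weights, exchanged by the mirror.
- For $K$, the generators are the singlet $\alpha_0$ and the doublet $\alpha_1$. After $\alpha_0$ is removed, they are two doublets with opposite $h$-weights, exchanged by the reflection in $\alpha_0$. After $\alpha_1$ is removed, the nilradical is $\mathbb Ce_\beta+z\,\mathfrak{sp}_4[[z]]$. Its only singlet generators are $\beta$ and $\alpha_0$, again with opposite weights.

Listing the removals of total index at most six gives the table. ∎

**Lemma 6.** *Up to conjugation, $\mathfrak k$ is obtained from $\mathfrak p_0$ by replacing its completions at no more than two points by orders from Lemma 5. The indices add. The type $(R,R)$ is defective.*

*Proof.* We first show that $\mathfrak k$ contains an ideal of $\mathfrak p_0$ (compare [8]). Put $\mathfrak k_0=\mathfrak k\cap\mathfrak p_0$ and $\mathfrak k_{r+1}=\{X\in\mathfrak k_r:[X,\mathfrak p_0]\subset\mathfrak k_r\}$. These subalgebras have finite codimension in $\mathfrak p_0$. So $\mathfrak k_2$ contains a nonzero polynomial multiple of each coroot. Taking two brackets gives $\mathfrak k\supset\varphi\mathfrak p_0$ for some polynomial $\varphi\ne0$.

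For $Y\in\mathfrak k$ and $X\in\mathfrak{sp}_4$, the map $\psi\mapsto[Y,\psi\varphi X]$ from $\mathbb C[z]$ to the finite-dimensional space $\mathfrak k/\varphi\mathfrak p_0$ has a kernel. Hence $Y$ is rational in $z$, and the completions of $\mathfrak k$ are orders.

Suppose that $\mathfrak k$ is a proper subdirect product of its completions. Then it meets at least two of them in proper ideals, and its codimension is at least the dimension of each quotient. Nonzero quotients of $\mathfrak p_0$ and $R$ have dimensions at least $10$ and $3$. The index would be at least $\min(10,\,2+2+3,\,3+3+1)=7$, contrary to (4.1). So $\mathfrak k$ is determined by its completions. By strong approximation, the local conjugations are realized by one element of $PSp_4(\mathbb C(z))$.

It remains to examine $j=2$ or $3$ points, all of type $R$. Identify $\mathfrak{sp}_4$ with $\mathfrak{so}_5$, and let $\varphi$ now be the monic polynomial of degree $j$ vanishing at these points. Then $\mathfrak k=\bigwedge^2L$, where $L\subset\sqrt\varphi\,\mathbb C^5((z^{-1}))$ is a $\mathbb C[z]$-lattice with Gram matrix $\operatorname{diag}(1,1,1,1,\varphi)$.

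Give the weight vectors of $\mathbb C^5$ the degrees $-2,\dots,2$, and put $\deg z=4$. Choose a reduced basis $s_1,\dots,s_5$ of the dual lattice, that is, one whose leading terms are independent over $\mathbb C[z,z^{-1}]$. Its degrees $\delta_1\le\dots\le\delta_5$ have sum $-2j$. The numbers $\delta_r-2j$ have residues $0,1,2,2,3$ modulo $4$.

The nonzero functional $Y\mapsto\operatorname{res}_z\operatorname{tr}((s_1\wedge s_2)Y)$ vanishes on $\mathfrak k$. If $\delta_1+\delta_2\le-5$, it also vanishes on $\mathfrak b$, contrary to (4.1). So $\delta_1+\delta_2\ge-4$. If $\delta_2\ge-1$, the residues give $\delta_3+\delta_4+\delta_5\ge1$, so the sum exceeds $-2j$. Therefore $\delta_1=\delta_2=-2$ and $j=2$.

The leading term of $s_1\wedge s_2$ is then a multiple of $z^{-1}$ times the wedge of the two extreme weight vectors. Since $B_0$ kills both, the functional vanishes on $\mathfrak n+\mathbb CB_0$. ∎

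**Lemma 7.** *We have $\mathsf c=0$, and after a twist $\xi=\eta=0$. The stabilizer in $\mathfrak g\oplus\mathfrak a$ is then the graph of a character $\chi:\mathfrak k\to\mathfrak a$. Unless $\mathfrak k$ has type $(R,R)$, we may assume that $\mathfrak k\subset\mathfrak p_0$ or $\mathfrak k\subset R$. In that case $S$ is $S(\mathfrak k)$ with the $d$ components of the potential*
$$\sum_jw_j\zeta_j+w_\chi$$
*adjoined, where $w_\chi$ is the potential of the covering $S(\ker\chi)\to S(\mathfrak k)$.*

*Proof.* Suppose $\mathfrak k\subset\operatorname{Ad}(g)\mathfrak p$ with $\mathfrak p=\mathfrak p_0$ or $R$. By (4.1) and the Birkhoff decomposition, $g$ represents a point of $M$, possibly after the mirror is applied. The algebra $\mathfrak b+\mathfrak a$ is transitive on $S[w]$, and its action is a projective limit of finite-dimensional ones. So the inclusion of stabilizers gives an analytic map $S[w]\to M$ that is $\mathfrak b$-equivariant and $\mathfrak a$-invariant. It is $\mathfrak g$-equivariant because $\mathfrak g=\mathfrak b+\mathfrak k$. For the same reason, $S[w]$ is determined by its stabilizer.

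Suppose $\mathsf c\ne0$. Then $\xi,\eta,\zeta_1,\zeta_3,\mathsf c$ span a Heisenberg algebra, whose generic orbits have dimension at least $3$. Thus $m+n\le3$. Since $\zeta_3\ne0$, Lemmas 3 and 4 leave only the weights $(1,2)$ and $(2,1)$. Hence $d=3$, $\mathfrak k$ is conjugate to $\mathfrak p_0$, and $\zeta_j=0$ for $j\ge5$.

The centralizer of $\mathfrak a$ on one of its orbits is nilpotent, so $\mathfrak k\cap\mathfrak n=[\mathfrak k\cap\mathfrak b,\mathfrak k\cap\mathfrak n]$ acts trivially on that orbit. A nonconstant function on the orbit killed by $\zeta_1,\zeta_3$ therefore extends to an $\mathfrak n$-invariant function. This is a function on $S$ of degree at most $(0,0)$, contrary to Lemma 2(a).

So $\mathsf c=0$, and $\xi,\eta$ are symmetries of $S$ that do not raise degrees. By Lemma 2(b) they have the form required for a twist, which replaces $D_x,D_t$ by $D_x-\xi$, $D_t-\eta$. We redefine $\mathfrak a$ and $\mathfrak k$ after this twist. Now $\mathfrak a$ is central in a transitive algebra and acts freely, which gives $\chi$.

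It remains to move the points of Lemma 6. The shift $z\to z+\gamma$, followed by a conjugation in $\exp\mathfrak n$, sends $\Lambda$ to $\Lambda(1+\gamma/z)^{1/4}$. It preserves degrees of functions and changes $\Lambda,\Lambda^3$ only by combinations of the $H_j$, $j>0$. On $S$ this is a twist. So one chosen point, the point of type $R$ if there are two, may be put at $z=0$. Taking the quotient of $S[w]$ by the fields $H_j+\zeta_j$ gives the stated description. ∎

A second point can be put at $z=1$ by scaling. For $\mathfrak k\subset\mathfrak p$, we have two tests on the fibre of $S(\mathfrak k)$. An invariant of $\mathfrak b\cap\mathfrak p$ contradicts (4.1). An invariant of $(\mathfrak n\cap\mathfrak p)+\mathbb CB_0$ makes $\mathfrak k$ defective.

## 5 List of integrable systems

**Theorem 2.** *If a system (1.1) satisfies (A) or (B), then $a=-1/2$ and the system is equivalent to one of the systems $S_n$, $n\ne4,25$, of the Meshkov–Balakhnev list.*

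The proof yields the following table.

| $\mathfrak k$ | Potential | Systems and weights |
|---|---|---|
| $\mathfrak p_0$ | none | $S_3\ (4,2)$; $S_6\ (2,4)$ |
| $\mathfrak p_0$ | $w_1$ | $S_5\ (4,1)$ |
| $\mathfrak p_0$ | $w_3+\gamma w_1$ | $S_{19}\ (4,1)$; $S_8\ (3,2)$; $S_7\ (2,3)$ |
| $R$ | none | $S_1\ (2,2)$ |
| $R$ | $w_1$ | $S_2\ (2,1)$ |
| $R$ | $w_3+\gamma w_1$ | $S_{16}\ (2,1)$; $S_{17}\ (1,2)$ |
| $K$ | none | $S_{14}\ (2,1)$; $S_{12}\ (1,2)$ |
| $\Sigma$ | none | $S_{26}\ (3,0)$; $S_{20}\ (1,2)$ |
| $K$ | $w_1+w_\chi$ | $S_{18}\ (2,0)$; $S_{13}\ (1,1)$ |
| $\Sigma$ | $w_1+w_\chi$ | $S_{21}\ (1,1)$ |
| $I$ | none | $S_{24}\ (2,0)$; $S_{10}\ (1,1)$ |
| $K\setminus h,\ K\setminus\alpha_0$ | none | $S_{15},S_{23}\ (2,0)$ |
| $I$ | $w_1+w_\chi$, special $\chi$ | $S_{40}\ (0,1)$ |
| $K\setminus h,\ K\setminus\alpha_0$ | $w_1+w_\chi$ | $S_{11},S_{22}\ (0,1)$ |
| index 5 | none | $S_{27},\dots,S_{30}\ (1,0)$ |
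| index 6 | none | $S_9,S_{31},\dots,S_{39}\ (0,0)$ |

*Proof.* By Lemma 2(b), a given covering carries at most one pair of coordinates with given weights, up to equivalence. So for each covering and each pair of weights we must find a listed system or a contradiction. By Lemma 1, it suffices to compare the $x$-parts of coverings. We say that a function *excludes* weights when they contradict Lemma 2(a).

Put $s=m+n$. Lemmas 3 and 4 give:

- $\zeta_j=0$ for $j\ge5$ if $s\le4$;
- $\zeta_3=0$ if $s\le2$ or $n=0$;
- $d=0$ if $s=0$.

We now go through the solutions of (4.1).

**Case $s=6$.** The covering is $S_3$. Lemma 3 and (3.1) leave the weights $(4,2)$ and $(2,4)$, which give $S_3$ and $S_6$.

**Case $s=5$.** Here $\mathfrak k=\mathfrak p_0$, $d=1$, and the weights are $(4,1)$, $(3,2)$ or $(2,3)$. Each coordinate is killed by all $H_j$ with $j\ge5$, either by Lemma 3 or because it is a function of $v$. The potential $w_1$ has degree $(1,1)$, which leaves only $(4,1)$ and gives $S_5$. The potential $w_3+\gamma w_1$ gives $S_{19},S_8,S_7$.

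**Case $s=4$.** If $\mathfrak k=R$, then (3.1) leaves only $S_1$. Otherwise $\mathfrak k=\mathfrak p_0$ and $\zeta_1,\zeta_3$ are independent, which rules out $(4,0)$. The potential $w_1$ excludes $(2,2)$. For $(3,1)$, the coordinate $V$ is a function of $w_1$ and $H_3U=0$, so $\zeta_3=0$, a contradiction.

For $(1,3)$, the equality $[A_1,A_2]V=0$ gives $\zeta_3V\ne0$. The fields $\zeta_1,\zeta_3$ commute on the $V$-line, so they are proportional there. Hence $V$ is a function on $S_7$. By Lemma 2(b) it is a function of the second coordinate of $S_7$, which has $\deg_A=1$. But $\deg_AV\le0$, a contradiction.

**Case $s=3$.** The weights are $(3,0)$, $(2,1)$ or $(1,2)$. For coverings of $S_1$, the function $u$ excludes $(3,0)$.

For $R$ with $w_1$ we get $S_2$, and the potential, of degree $(-1,1)$, excludes $(1,2)$. For $R$ with $w_3+\gamma w_1$ we get $S_{16},S_{17}$. The covering $S(K)$ is the Riccati equation
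$$f_x+f^2=g_+, \tag{5.1}$$
which gives $S_{14},S_{12}$.

Only $\Sigma$ remains. It must account for $S_{26}$, which has weights $(3,0)$. It must also account for $S_{20}$, whose first coordinate has degree $(1,0)$, whereas those of $S_{12},S_{17}$ have degree $(1,1)$. That coordinate excludes $(2,1)$.

**Case $s=2$.** The weights are $(2,0)$ or $(1,1)$.

Let $d=0$. The fibres for $\Sigma\setminus h$ and $O$ are the isotropic cone and the sphere in $\mathbb C^5$. An extreme weight coordinate on $\mathbb C^5$ shows that both are defective. So is $(R,R)$.

The algebra $I$ corresponds to Riccati equations for both $g_+$ and $g_-$, and gives $S_{24},S_{10}$. The algebras $K\setminus h$ and $K\setminus\alpha_0$ correspond to one solution of $\psi_{xx}=g_+\psi$ and to two solutions of (5.1). They give $S_{15}$ and $S_{23}$, whose second coordinates have degree $(0,0)$ and exclude $(1,1)$.

Let $d=1$. For $K$, the density of $\chi$ is a multiple of $f$. The substitutions from $S_{14}$ show that $S_{18}$ and $S_{13}$ realize all $\chi$ as their constant $c_1$ varies.

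For $\Sigma$, the density of $\chi$ is a multiple of the logarithmic derivative of the cone coordinate above. Let $(u',v')$ be the coordinates of $S_{20}$. By Lemma 2(b) and homogeneity, this density is proportional to $u'$. The substitution
$$u'=\frac{3(u+k)}{i\sqrt6},\qquad v'=3v_1+\tfrac32(u^2+k^2)$$
produces $S_{21}$, and $3v_1=v'+u'^2+i\sqrt6\,ku'-3k^2$. So $S_{21}$ realizes all $\chi$. For the weights $(2,0)$, Lemma 3 gives $\zeta_1U=0$. Then $U$ is a function on $S_{26}$ of degree at most $(2,-1)$, which is impossible.

**Case $(m,n)=(0,1)$.** Since $[A_0,A_1]V=0$, we have $\zeta_1\ne0$. So $d=1$ and $\operatorname{ind}\mathfrak k=4$.

For $K\setminus\alpha_0$ and $K\setminus h$, consider the substitution from $S_1$ to $S_{22}$. It says that $-u_1/2\pm\sqrt{c_2}\,e^u$ solve (5.1) and that $v_1=\frac23v'-c_1e^u$, where $v'$ belongs to $S_1$. For $c_2=0$ we take $\psi=e^{-u/2}$. The density of $\chi$ is proportional to the difference of the two Riccati solutions or to $\psi^{-2}$, hence to $e^u$. So $S_{22}$ and $S_{11}$ realize all $\chi$.

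For $I$, write $(p,q)$ for the coordinates of $S_{10}$. The potential satisfies $w_x=p^2+q^2+2b_1p+2b_2q$. By Lemma 2(a), $w$ and $q$ have order zero, so $V=V(w,q)$. The ratio $A_0w/A_0q$ is a nonzero constant times $(p+b_1)/p$. Thus $A_0V=0$ forces $b_1=0$, which gives $S_{40}$.

The three defective algebras are perfect, so $\chi=0$. There is then a $\mathfrak g$-invariant function $\kappa$ with $\zeta_1\kappa=1$. Let $y$ be the invariant of degree $(0,-1)$. The functions $y,e_0y,e_2y,\kappa$ are independent, as one sees by applying $\zeta_1,f_0,f_2,A_0$. They are killed by $f_1$ and by all elements of degree $\le-2$.

By Lemma 2(d), the elements of degree $\le-2$ have exactly four independent invariants, and $V$ is invariant under them. Hence $f_1V=0$. Also $f_0,f_2$ lie in the span of $A_1$ and $[A_0,A_1]$, so they kill $V$. Therefore $B_1V=0$, a contradiction.

**Case $(m,n)=(1,0)$.** Here $\mathfrak k$ is not defective. If $d=1$, then $\zeta_1U=0$. So $U$ is a function of degree at most $(1,-1)$ on $S_{24}$, $S_{15}$ or $S_{23}$, which is impossible. Thus $\operatorname{ind}\mathfrak k=5$.

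Three types are defective. The algebra $K\setminus\alpha_1$ lies in $O$. For $K\setminus\{h,\alpha_0\}$, an invariant is the ratio of two solutions of $\psi_{xx}=g_+\psi$. For $(R,K)$, an invariant is $\phi/\psi$ in (2.4).

If $\mathfrak k\subset I$, then $I$ acts on a line by affine vector fields, and at most one $e_r$ acts nontrivially. If none does, then $y_x=b_1p+b_2q$. This is defective for $b_2=0$ and gives $S_{29}$ otherwise. Up to the mirror, the other coverings are
$$V_x=p+q+e^V,\qquad V_x=q+e^{-V}. \tag{5.2}$$
The first gives $S_{30}$.

For $(R,\Sigma)$ and $\Delta$, take two solutions of (2.4), with $\lambda\ne0$ and $\lambda=0$ respectively. Let $\pi_{rs}$ be the minors of the rows $\psi,\psi_x,\phi,\phi_x$. The fibre consists of the planes with $\pi_{12}=-\pi_{34}\ne0$. Put
$$e^{-V}=\pi_{13}/\pi_{12},\qquad U=(\pi_{23}-\pi_{14})/\pi_{12},\qquad q=V_1-\lambda e^{-V}.$$
Equations (2.4) and the Plücker relation give, with $\varepsilon=4$,
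$$g_+-g_-=U_1e^V+\lambda U,\qquad g_++g_-=-q_x+\tfrac12q^2+\tfrac12(U^2+\varepsilon)e^{2V}.$$
After $U$ is scaled, this is the substitution from $S_1$ to $S_{27}$. With $\varepsilon=0$, $\lambda=1$ and $p=Ue^V$, it is the second covering in (5.2).

**Case $(m,n)=(0,0)$.** Here $\operatorname{ind}\mathfrak k=6$. Four types contradict (4.1), because $\mathfrak b\cap R\subset\mathfrak{so}_4$ and $\mathfrak{so}_4$ has an invariant on the fibre:

- For $R\setminus\mathbb C^4$, the fibre is $\mathbb C^4$ with its quadratic form.
- For $\Delta\setminus\mathbb C$, the fibre consists of affine hyperplanes in $\mathbb C^4$, and the distance to the origin is invariant.
- For $(R,\Sigma\setminus h)$ and $(R,O)$, the fibre lies in $\mathbb C^5$, where $\mathfrak{so}_4$ fixes a coordinate.

Apart from subalgebras of $I$, at most ten classes remain. Four are the other one-point types of Lemma 5. The other six are
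$$(K,K),\quad(K,\Sigma),\quad(\Sigma,\Sigma),\quad(R,I),\quad(R,K\setminus h),\quad(R,K\setminus\alpha_0).$$

Now let $\mathfrak k\subset I$. The Cartan subalgebra is transitive on the fibre, so the covering of $S_{10}$ has the form
$$(U_x,V_x)=(p,q)+E_0+E_1+E_2,\qquad E_r=x_r\nu_r,$$
where $x_0=e^{V-U}$, $x_1=e^{-V}$, $x_2=e^{U+V}$, and the $\nu_r$ are constant vector fields. If at most one $E_r$ is nonzero, the substitutions of [3] identify the system, up to the mirror, with $S_9$, $S_{33}$ or $S_{35}$.

The $E_r$ satisfy the Serre relations. With $a_{rs}=\nu_r(\log x_s)$,
$$\begin{aligned}(\operatorname{ad}E_2)^2E_1&=x_1x_2^2\,a_{21}\big((a_{21}+a_{22})\nu_1-2a_{12}\nu_2\big),\\ (\operatorname{ad}E_1)^3E_2&=x_1^3x_2\,a_{12}(a_{12}+a_{11})\big((a_{12}+2a_{11})\nu_2-3a_{21}\nu_1\big).\end{aligned}$$
Write $\nu_r=(a_{r1},a_{r2})$. If $\nu_1,\nu_2\ne0$, the solutions $(\nu_1;\nu_2)$ are
$$(1,0;0,1),\quad(1,-2;0,1),\quad(1,0;-1,1),\quad(1,-1;0,1),\quad(1,1;1,1), \tag{5.3}$$
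up to factors that translations of $U,V$ remove. If $\nu_0,\nu_2\ne0$, the relation $[E_0,E_2]=0$ gives
$$(\nu_0;\nu_2)=(\partial_V;\partial_V)\quad\text{or}\quad(\partial_V-\partial_U;\ \partial_V+\partial_U). \tag{5.4}$$
The three fields cannot all be nonzero. Indeed, (5.3) and (5.4) would force $\nu_1\parallel\partial_U-\partial_V$, and their mirror images would force $\nu_1\parallel\partial_U+\partial_V$.

In suitable monomial coordinates $(r,s)$, the first three solutions in (5.3) become
$$(E_1,E_2)=(\partial_r,\partial_s),\qquad(\partial_r,r^2\partial_s),\qquad(r\partial_s,\partial_r).$$
In each case, the stabilizer of the origin is spanned by $z\,\mathfrak{sp}_4[z]$, the Cartan subalgebra, and two root spaces whose roots form an angle of $45^\circ$. These stabilizers are conjugate under the Weyl group. So (5.3) and (5.4) contribute at most five classes, and there are at most fifteen classes outside $S_9,S_{33},S_{35}$.

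The list contains the following fifteen systems of weights $(0,0)$. Constants not set to zero are nonzero.

| System | Choices of constants |
|---|---|
| $S_{31}$ | all nonzero; $c_1=0$; $c_3=0$ |
| $S_{32}$ | all nonzero; $c_1=0$; $c_3=0$; $c_1=c_3=0$ |
| $S_{34}$ | all nonzero; $c_2=0$; $c_3=0$ |
| $S_{37}$ | all nonzero; $c_3=0$ |
| $S_{36},S_{38},S_{39}$ | all nonzero |

Each is $S_9$ plus terms with exponential factors. The absence of $u_1u_2$ in the first equation and of $v_1v_2$ in the second forces an equivalence to be affine in $u$ and $v$. The terms $u_1v_2$ and $u_1u_2$ that are present then leave only scalings of $x,t$, the change $u\to-u$, and shifts of $u,v$ linear in $x,t$.

So the set of exponentials occurring in a system is an invariant, up to $u\to-u$. These fifteen sets differ from each other and from those of $S_9,S_{33},S_{35}$. Hence the fifteen systems exhaust the remaining classes. ∎

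**Remark 1.** The types $(K,K)$, $(K,\Sigma)$ and $(\Sigma,\Sigma)$ all cover $S_3$. This points to a substitution that [3, Remark 10] gives only for $c_2=0$. Under the substitution from $S_1$ to $S_{39}$, the function
$$f=\tfrac12(u_1-v_1)+c_1e^{u+v}+c_2e^{v-u}$$
solves (5.1). The defect in its $t$-equation is killed by $D_x+2f$. It therefore vanishes, because $f$ is not a total derivative for generic constants. So $S_{39}$ is obtained from $S_{14}$, and hence from $S_3$, for all values of its constants.

**Remark 2.** System $S_{28}$ was not needed in the proof. The change $u\to\frac32u$, $c_1=\frac92c$ turns it into $S_{30}$.

## 6 Conclusion

No substitution into (1.2) or (1.3), of any order, produces a system of the form (1.1) outside the Meshkov–Balakhnev list. The same is true of Bäcklund transformations, for systems with canonical conservation laws. The listed systems correspond to subalgebras of index at most six in the loop algebra of $\mathfrak{sp}_4$, together with a choice of potentials and weights.

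The full hypothesis of [3] is thereby reduced to one existence statement: that every irreducible system satisfying its assumptions admits a Bäcklund transformation to (1.2) or (1.3).
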